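\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Geometric Almost Uniformity of Random Words and Non-Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be a word in $d>1$ letters and $G$ a simple, simply connected algebraic group. Asymptotic equidistribution of $w$ on the finite groups attached to $G$ amounts to geometric irreducibility of the generic fiber of $w\colon G^d\to G$. Larsen proved that a random word has this property for any one $G$ over a finite field. We prove that a random word has it for all $G$ in all characteristics at once, with an explicit rate. We also prove it for \emph{every} word which is not a proper power, when the characteristic is zero or exceeds the length of $w$ and $G$ has rank at least $3$ or type $G_2$. In types $A_r$, $D_{2r+1}$ and $E_6$, this last result requires $w$ to lie outside the commutator subgroup.
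\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be the free group on $x_1,\ldots,x_d$, where $d\ge2$, and let $F'$ and $F''$ be its first and second derived subgroups. A word $w\in F$, of length $|w|$, is \emph{almost uniform} for an infinite family of finite groups if the $L^1$ distance between the law of $w(g_1,\ldots,g_d)$, for uniform independent $g_i$, and the uniform law tends to $0$ along the family. Proper powers are not almost uniform for finite simple groups, and it has been asked whether they are the only such words \cite[Problem~4.7]{Sh}. The version for Chevalley groups of fixed type is \cite[Question~4.1]{BK}.

In bounded rank the problem is geometric. Throughout, $G$ is a simple, simply connected group over an algebraically closed field $k$ of characteristic $p\ge0$. By Borel's theorem \cite{Bo}, the morphism $w\colon G^d\to G$ is dominant if $w\ne1$. We say that $w$ is \emph{irreducible for $G$} if its generic fiber is geometrically irreducible. Larsen, Shalev and Tiep \cite[Theorem~2]{LST} proved that $w$ is almost uniform for the finite simple groups of Lie type of rank $\le r$ if and only if it is irreducible for all $G$ of rank $\le r$ in all characteristics. For a single $G$ defined over $\mathbb F_q$, their proof shows that irreducibility is equivalent to almost uniformity for the simple quotients of the groups $G(\mathbb F_{q^n})$. This is the property called \emph{geometric almost uniformity} in \cite{La}.

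Irreducibility is known for the commutator \cite{GS}, for products of two non-trivial words in disjoint variables, and for words with primitive image in $\Z^d$ \cite{LST}. The last class has probability greater than $1/3$ for a random walk on $F$. For $\SL_2$ and $d=2$, Bandman and Kunyavski\u\i\ \cite{BK} gave a criterion in terms of decompositions of the trace polynomial, and showed that within certain classes a generic word is irreducible for almost all $p$. Larsen \cite{La} proved that for fixed $G$ and $p>0$, a random word is irreducible with probability tending to $1$. (The work of Becker, Breuillard and Varj\'u on random words, described in \cite{BG}, concerns the fiber over the identity.)

Our first theorem removes the dependence on $G$ and $p$ from Larsen's theorem. It answers the first two questions of \cite[\S5]{La} affirmatively.

\begin{thm}\label{random}
Let $w$ be a product of $n$ independent letters, all uniform in $\{x_1,\ldots,x_d\}$ or all uniform in $\{x_1^{\pm1},\ldots,x_d^{\pm1}\}$. There is $c>0$, depending only on $d$, such that outside an event of probability $O_d(e^{-cn^{1/3}})$, either $w\in F'$ or $w$ is irreducible for every $G$ in every characteristic.
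\end{thm}

The event $w\in F'$ is impossible in the first model and has probability $O_d(n^{-d/2})$ in the second. Thus a random word is almost uniform for the finite simple groups of Lie type of rank $\le r$, for all $r$ simultaneously.

Our main theorem involves no randomness.

\begin{thm}\label{main}
Let $w\neq1$, and assume that $p=0$ or $p>|w|$. Let $G$ have rank at least $3$ or type $G_2$. If $G$ has type $A_r$, $D_{2r+1}$ or $E_6$, assume also that $w\notin F'$. Then $w$ is irreducible for $G$ if and only if $w$ is not a proper power.
\end{thm}

In characteristic zero, this settles the geometric question for all words in types $B_r$, $C_r$ ($r\ge3$), $D_{2r}$ ($r\ge 2$), $G_2$, $F_4$, $E_7$ and $E_8$. The following weaker statement includes the groups of small rank.

\begin{thm}\label{metab}
Suppose that $w\notin F'$ and that the image of $w$ in $F/F''$ is not a proper power. If $p=0$ or $p>4|w|^2$, then $w$ is irreducible for every $G$.
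\end{thm}

We do not prove the full statement one expects, that every non-power is irreducible for every $G$ in every characteristic. The remaining cases are listed in \S\ref{questions}.

A small example shows the mechanism. One way for $w$ to be reducible for $\SL_2$ is for $\det(1+w)$ to be a square in $k[\SL_2^d]$. Take a tuple of diagonal matrices at which $w=-1$, and perturb it. The quadratic part of $\det(1+w)$ is $-x^2-bc$, where $x$, $b$, $c$ are linear in the diagonal, upper and lower perturbations respectively. This can be a square only if $b=0$ or $c=0$, which means that the Fox derivatives of $w$ vanish at a certain character. In general, each tuple at which two eigenvalues of $w$ collide with $bc\ne0$ imposes a reflection symmetry on the Stein factorization of $w$, and enough reflections make it trivial.

Diagonal tuples only see $w$ modulo $F''$. This suffices for Theorems~\ref{random} and~\ref{metab}. For Theorem~\ref{main} we let the eigenvalues of two or more Schottky groups collide. A letter and its inverse then advance the eigenvalues in the same direction, so that $b$ and $c$ become Fourier coefficients of the sequence of letters of $w$. These detect periodicity.

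Several ingredients have precedents. The restriction to tori in \S2 is a geometric form of Larsen's observation that the image of $w$ contains all $m$th powers when its exponent sums have greatest common divisor $m$. Subgroups of maximal rank are used in \cite{Bo}, decompositions of traces in \cite{BK}, and the Magnus embedding in \cite{BZ}. The families in \S4 are written in Fock's coordinates \cite{Fo}. The idea that degenerate collisions force a shorter period comes from the Borg--Hochstadt theorem on Hill's equation \cite{Ho}.

\section{Covers of the adjoint quotient}

Fix $w\ne1$ and a maximal torus $T\subset G$, with character group $X$ and Weyl group $W$. We use the following standard facts \cite{St}. Restriction identifies the class functions on $G$ with $k[T]^W$. As $G$ is simply connected, the stabilizer in $W$ of a point $t\in T$ is generated by the reflections $s_\alpha$ with $\alpha(t)=1$. We write $\mu_m$ and $T[m]$ for the $m$-torsion in $k^\times$ and $T(k)$.

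Composition with $w$ embeds $k[T]^W$ in $k[G^d]$. Let $B$ be its image, and let $A\subset k[G^d]$ consist of the elements which are integral over $B$ and separable over $\Frac B$. Then $A$ is normal, and $\Frac A$ is the separable closure of $\Frac B$ in $k(G^d)$. As $G$ is connected, the elements of $A$ are invariant under simultaneous conjugation. Restriction of $A$ to an irreducible subvariety of $G^d$ which dominates $T/W$ is injective, since its kernel is a prime ideal meeting $B$ trivially.

\begin{lem}\label{reduce}
If $A=B$, then $w$ is irreducible for $G$.
\end{lem}

\begin{proof}
The generic fiber of $G^d\to T/W$ is geometrically irreducible \cite[4.5.9]{EGA}. By constructibility \cite[9.7.7]{EGA}, $w^{-1}(t^G)$ is irreducible for all $t$ in a dense open set of elements of $T$ with centralizer $T$. This variety is $G\times^Tw^{-1}(t)$. The connected group $T$ preserves each component of $w^{-1}(t)$, so $w^{-1}(t)$ is irreducible. The conjugates of such $t$ contain a dense open subset of $G$, and we apply constructibility again.
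\end{proof}

Let $K\supset k$ be a field and $\alpha$ a root. Let $\rho\in G(K)^d$ be such that $t=w(\rho)$ lies in $T(K)$ and is killed by $\pm\alpha$ and by no other root. After right translation, the differential of $w$ at $\rho$ takes values in $\fg=\mathfrak t\oplus\bigoplus\fg_\beta$. Let $b$ and $c$ be its components along $\fg_\alpha$ and $\fg_{-\alpha}$, and let $a$ be its $\mathfrak t$-component followed by $d\alpha$. These are linear forms on the tangent space at $\rho$. We call $\rho$ an \emph{$\alpha$-crossing} if $b\ne0$, $c\ne0$, and $a\ne\lambda b+\lambda' c$ for all $\lambda,\lambda'\in\overline K^\times$.

Let $\cO$ be the completed local ring of $G^d_K$ at $\rho$, and put
$$\tO=\cO\otimes_{\widehat\cO_{T/W,t}}\widehat\cO_{T,t},$$
the local rings being taken over $K$. There is a tautological point $\tilde t\in T(\tO)$, and an involution $\sigma$ of $\tO$ over $\cO$ with $\sigma(\tilde t)=s_\alpha(\tilde t)$.

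\begin{lem}\label{domain}
Let $\rho$ be an $\alpha$-crossing, and choose $\varpi\in X$ with $\langle\varpi,\alpha^\vee\rangle=1$. Then $\tO$ is a domain, free over $\cO$ with basis $1,\varpi(\tilde t)$.
\end{lem}

\begin{proof}
We have $\widehat\cO_{T/W,t}=\widehat\cO_{T,t}^{\,s_\alpha}$, and $k[T]$ is free over $k[T]^{s_\alpha}$ with basis $1,\varpi$. Let $Z$ be the subgroup generated by $T$ and the root subgroups for $\pm\alpha$. The conjugation map $G\times Z\to G$ is smooth at $(1,t)$. So the universal value of $w$ in $G(\cO)$ is conjugate to an element $\zeta\in Z(\cO)$ which reduces to $t$, and whose linear term is the projection of $dw$ to the Lie algebra of $Z$. Let $U$ be the two-dimensional representation of $Z$ with weights $\varpi$ and $s_\alpha\varpi$. Then
$$\tO=\cO[Y]/(\det(Y-\zeta\,|\,U)).$$
After an affine change of the variable $Y$, the lowest order part of this polynomial is $z(z-a)-\kappa bc$, with $\kappa\ne0$. A root in $\cO$ would give linear forms $z_1,z_2$ with $z_1+z_2=a$ and $z_1z_2=-\kappa bc$. These would be non-zero multiples of $b$ and $c$, contrary to hypothesis. As $\cO$ is normal, $\tO$ is a domain.
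\end{proof}

Since $w$ is dominant, evaluation at $\tilde t$ embeds $k[T]$ in $\tO$. Suppose that $m$ is invertible in $k$ and $t=\tau^m$ with $\tau\in T(K)$. Then $\tilde t$ has a unique $m$th root $\tilde\tau\in T(\tO)$ reducing to $\tau$, and $\alpha(\tau)\in\mu_m$. Since $\tau=s_\alpha(\tau)\,\alpha^\vee(\alpha(\tau))$, uniqueness gives
\begin{equation}\label{reflect}
\sigma(\tilde\tau)=s_{\alpha,\alpha(\tau)}(\tilde\tau),\qquad\text{where }\ s_{\alpha,\zeta}(x)=s_\alpha(x)\,\alpha^\vee(\zeta).
\end{equation}

For the rest of this section, suppose that $w\notin F'$. Write its image in $\Z^d$ as $\bar w=m_0v$, with $v$ primitive and $m_0>0$. Let $m$ be the prime-to-$p$ part of $m_0$ (so $m=m_0$ if $p=0$). For $x\in T^d$ we have $w(x)=(x^{\bar w/m})^m$, where $x^v=\prod x_j^{v_j}$.

The restriction of $y\in A$ to $T^d$ is algebraic over the functions of $x^v$, so it is itself a function of $x^v$. By separability it is a function of $x^{\bar w/m}$. Thus there is an embedding $y\mapsto y^\flat$ of $A$ into $k[T]^W$ with
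$$y(x)=y^\flat(x^{\bar w/m})\qquad(x\in T^d).$$
The extension $k(T)/\Frac B^\flat$ is Galois with group $T[m]\rtimes W$. Therefore
$$A^\flat=k[T]^{C\rtimes W}$$
for a $W$-stable subgroup $C\subset T[m]$, and $A=B$ if and only if $C=T[m]$. The groups $\alpha^\vee(\mu_m)$ generate $T[m]$, because $G$ is simply connected.

Suppose that $S$ is a domain over $k$, that $\rho\in G(S)^d$ and $\tau\in T(S)$, and that $w(\rho)$ and $\tau^m$ have the same image in $T/W$. Then there is $\gamma\in T[m]$ such that
\begin{equation}\label{lift}
y(\rho)=y^\flat(\tau\gamma)\qquad\text{for all }y\in A.
\end{equation}
Indeed, $A\to S$ extends to a point of $T$ over an algebraic closure of $\Frac S$. After moving this point by $W$, its $m$th power is $\tau^m$.

\begin{prop}\label{key}
Let $\rho$ be an $\alpha$-crossing. Suppose that $\tau^m=w(\rho)$ and that $y(\rho)=y^\flat(\tau)$ for all $y\in A$. Then $\alpha^\vee(\alpha(\tau))\in C$.
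\end{prop}

\begin{proof}
Apply (\ref{lift}) to the domain $\tO$. It gives $\tau_1\in\tau T[m]$ such that $y=y^\flat(\tilde\tau_1)$ in $\tO$ for all $y\in A$. Now $\sigma$ fixes $y$, and evaluation at $\tilde\tau_1$ is injective on $k[T]$. By (\ref{reflect}), $s_{\alpha,\alpha(\tau_1)}$ fixes $A^\flat$, so $\alpha^\vee(\alpha(\tau_1))\in C$.

The points $\tau$ and $\tau_1$ have the same image in $T/(C\rtimes W)$. So $\tau_1=\gamma\pi(\tau)$ with $\gamma\in C$ and $\pi\in W$. As $\pi$ fixes $w(\rho)$, it is $1$ or $s_\alpha$, whence $\alpha(\tau_1)=\alpha(\gamma)\alpha(\tau)^{\pm1}$. Finally, $\alpha^\vee(\alpha(\gamma))=\gamma/s_\alpha(\gamma)\in C$.
\end{proof}

\section{Random walks}

Let $D=(D_1,\ldots,D_d)$ be the vector of Fox derivatives of $w$, viewed in $\Z[\Z^d]=\Z[\theta_1^{\pm1},\ldots,\theta_d^{\pm1}]$. Equivalently, $D$ is the $1$-chain traced by $w$ in the Cayley graph of $\Z^d$. Two words have the same chain if and only if they agree modulo $F''$ \cite{Ma}. Theorem~\ref{metab} is contained in the next proposition.

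\begin{prop}\label{fox}
Suppose that $w\notin F'$ is not irreducible for $G$.
\begin{enumerate}
\item There is a root of unity $\omega\ne1$ in $k$, of order at most $|w|$, such that $D$ vanishes identically on $\{\theta\in(k^\times)^d:\theta^v=\omega\}$.
\item If $p=0$ or $p>4|w|^2$, then $w$ is a proper power modulo $F''$, and {\rm(1)} also holds with $\mathbb C$ in place of $k$.
\end{enumerate}
\end{prop}

\begin{proof}
As $C\ne T[m]$, there are a root $\alpha$ and a prime $\ell\mid m$ such that every $\zeta\in\mu_m$ with $\alpha^\vee(\zeta)\in C$ lies in $\mu_{m/\ell}$. Let $\theta^{\bar w}=1$, and choose $x\in T(k)^d$ with $\alpha(x_j)=\theta_j$. We can move $w(x)$ freely in its coset of $(\ker\alpha)^\circ$, so we may assume that no root other than $\pm\alpha$ kills it.

At $x$, the forms $a$, $b$, $c$ depend only on the coordinates in $\mathfrak t^d$, $\fg_\alpha^d$, $\fg_{-\alpha}^d$ respectively. The coefficients of $b$ are the $D_j(\theta)$, and those of $c$ are the $D_j(\theta^{-1})$. If both forms are non-zero, $x$ is an $\alpha$-crossing, and Proposition~\ref{key} with $\tau=x^{\bar w/m}$ gives $\theta^{\bar w/\ell}=1$. Hence
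\begin{equation}\label{either}
\theta^{\bar w}=1,\quad\theta^{\bar w/\ell}\ne1\quad\Longrightarrow\quad D(\theta)=0\ \text{ or }\ D(\theta^{-1})=0.
\end{equation}
If $\omega$ generates $\mu_m$, this applies to all points of the irreducible variety $\theta^v=\omega$. So (1) holds for $\omega$ or for $\omega^{-1}$.

For (2), let $z=\theta^{\bar w/\ell}$ and $\Lambda=\Z^d/\Z\bar w$, and let $E_j$ be the image of $(z-1)D_j$ in $\Z[\Lambda]$. The ring $k[\Lambda]$ is reduced, so (\ref{either}) gives $E_j(\theta)E_j(\theta^{-1})=0$ in $k[\Lambda]$. The constant coefficient of this product is the sum of the squares of the coefficients of $E_j$, which is at most $4|w|^2$. Thus $E_j=0$ in $\Z[\Lambda]$, and
$$D=(1+z+\cdots+z^{\ell-1})D'$$
for an integral chain $D'$. As $D$ has boundary $z^\ell-1$, the chain $D'$ has boundary $z-1$. It is therefore the chain of a word $u$, and $w\equiv u^\ell$ modulo $F''$. The same formula shows that $D$ vanishes where $\theta^v=e^{2\pi i/m_0}$.
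\end{proof}

\begin{lem}\label{prob}
Let $w$ be as in Theorem~\ref{random}. Fix $k$, an element $\omega\in k^\times\setminus\{1\}$, and a primitive $v\in\Z^d$, with non-negative entries in the case of the first model. The probability that $D$ vanishes identically on $\theta^v=\omega$ is $O_d(e^{-c_1n^{1/3}})$, where $c_1>0$ depends only on $d$.
\end{lem}

\begin{proof}
The \emph{position} of a word will mean its image in $\Z^d/\Z v$. There are two permitted letters with different positions, and this group is torsion-free. Condition on the places where one of these two letters occurs, and on all the other letters. The bound for the central binomial coefficient then shows that a product of $L$ random letters has any given position with probability at most $c_2L^{-1/2}$, where $c_2$ depends only on $d$.

Let $R=\lfloor c_3n^{1/3}\rfloor$ and $L=\lceil(2c_2R)^2\rceil$, and cut $w$ into blocks of length $L+2$. The \emph{mark} of a block is the position of the prefix of $w$ preceding the last two letters of the block. Call a block \emph{successful} if it ends in $x_1x_2$ or $x_2x_1$ and its mark differs from those of all earlier successful blocks. As long as there have been fewer than $R$ successes, the conditional probability of another is at least $1/(4d^2)$. If $c_3$ is small and $n$ is large, there are at least $8d^2R$ blocks. By Chernoff's bound, the probability of fewer than $R$ successes is exponentially small in $R$.

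On the complementary event, $(\Z/2\Z)^R$ acts by interchanging the last two letters in each of the first $R$ successful blocks. This preserves probabilities, marks and successes. One interchange alters $D_1$ by $\pm\theta^P(\theta_2-1)$, where $P\in\Z^d$ represents the mark. On the irreducible variety $\theta^v=\omega$, the function $\theta_2-1$ is non-zero, and monomials whose exponents are distinct modulo $v$ are linearly independent. So $D_1$ vanishes there for at most one of the $2^R$ words in each orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{random}]
Suppose that $w\notin F'$ is not irreducible for some $G$. By Proposition~\ref{fox}, the event of Lemma~\ref{prob} occurs for some $v$ with entries in $[-n,n]$, some characteristic which is $0$ or at most $4n^2$, and some root of unity $\omega\neq1$ of order at most $n$. There are $O_d(n^{d+4})$ such triples, and a union bound finishes the proof.
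\end{proof}

\section{Schottky families}

In this section, $w$ is cyclically reduced of length $N\ge2$ and is not a proper power, and $p=0$ or $p>N$. In particular, $2N\ne0$ in $k$.

For a letter $x\in\{x_j^{\pm1}\}$, let $\Psi_x(Y)=\sum Y^{j-1}$, summed over the $j$ for which the $j$th letter of $w$ is $x$. Call $\theta\in\mu_N$ \emph{good} if $\Psi_x(\theta)\Psi_x(\theta^{-1})\ne0$ for some $x$.

\begin{lem}\label{good}
The element $1$ is good, and the good elements generate $\mu_N$.
\end{lem}

\begin{proof}
The first claim holds because $\Psi_x(1)$ counts the occurrences of $x$. Suppose that all good elements lie in $\mu_{N/\ell}$ for a prime $\ell\mid N$. Let $E$ be the class of $(Y^{N/\ell}-1)\Psi_x$ in $\Z[Y]/(Y^N-1)$. Its coefficients lie in $\{0,\pm1\}$, and $E(Y)E(Y^{-1})$ vanishes over $k$. The constant coefficient of this product is the number of non-zero coefficients of $E$, which is at most $N$. So $E=0$ for every $x$, and $w$ is an $\ell$th power.
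\end{proof}

Take a bouquet of $d$ circles and replace its vertex by a tree, so as to obtain a trivalent graph. We call the $d$ original edges \emph{petals}. The word $w$ is represented by a closed path $e_1\cdots e_L$ without backtracking, which crosses $N$ petals; we take $e_1$ to be a petal. Suppose that the oriented edges are labelled by elements of a group, with inverse labels for opposite orientations. Contracting the tree gives a $d$-tuple at which $w$ is conjugate to the product of the labels along the path.

Let $h(r)=\mathrm{diag}(r,r^{-1})$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Choose three matrices in $\SL_2(\Z)$ with first columns $(1,0)$, $(0,1)$, $(1,1)$, and at each vertex attach them to the three half-edges. Given positive integers $\nu$ and $m$, put $r_e=(\eps^{-\nu}u)^m$ if $e$ is a petal and $r_e=\eps^{-\nu m}$ otherwise. Here $\eps$ and $u$ are variables. Orient each edge $e$, and label it by
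$$q\,h(r_e)\,h(r_e)\,J\,q'^{-1},$$
where $q$ and $q'$ are attached to its initial and terminal halves. The inverse of this label is $-q'h(r_e)^2Jq^{-1}$, so up to sign the rule holds for both orientations.

Cutting the path at the midpoints of its edges, we find that $w$ is conjugate to $M_1\cdots M_L$, where $M_l=h(r_{e_l})Q_lh(r_{e_{l+1}})$ and $Q_l\in\SL_2(\Z)$. The upper left entry of $Q_l$ is $\pm1$, because the path does not backtrack. Thus $M_l$ is $\pm r_{e_l}r_{e_{l+1}}$ times a matrix congruent to $\mathrm{diag}(1,0)$ modulo $\eps$. By Hensel's lemma, the cyclic rotation of the product which starts with $M_l$ is diagonalized by some $\gamma_l\in\SL_2(k[u^{\pm1}][[\eps]])$ with $\gamma_l\equiv1\pmod\eps$. It follows that
\begin{equation}\label{frames}
M_l=\gamma_l\,h(\lambda^{(l)})\,\gamma_{l+1}^{-1},\qquad\lambda^{(l)}=\pm r_{e_l}r_{e_{l+1}}(1+O(\eps)),
\end{equation}
with signs depending only on the path and the choices made in the graph. After conjugation, we obtain a tuple $\rho(\nu,u)$ over $k[u^{\pm1}]((\eps))$ at which
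\begin{equation}\label{eigen}
w=h(\lambda),\qquad\lambda=\pm(\eps^{-L\nu}u^N)^{2m}(1+O(\eps)).
\end{equation}

Now let $\varphi\colon\SL_2^s\to G$ be a homomorphism taking the diagonal torus into $T$. We write $(\chi_1,\ldots,\chi_s)\in\Z^s$ for the pullback of $\chi\in X$, and $\langle\chi,\nu\rangle=\sum\chi_i\nu_i$. Fix $\nu\in\Z_{>0}^s$ and an integer $m>0$ invertible in $k$. Put
$$\cR=k[u_1^{\pm1},\ldots,u_s^{\pm1}]((\eps)),\qquad K=k((\eps)).$$
Let $\rho_i=\rho(\nu_i,u_i)$, with eigenvalue $\lambda_i$ as in (\ref{eigen}). Choose any $m$th roots $\lambda_i^{1/m}\in\cR$, and set
\begin{equation}\label{family}
\rho=\varphi(\rho_1,\ldots,\rho_s),\qquad\tau=\varphi\bigl(h(\lambda_1^{1/m}),\ldots,h(\lambda_s^{1/m})\bigr).
\end{equation}
Then $w(\rho)=t:=\tau^m$. We may specialize $(u_1,\ldots,u_s)$ to any element of $(k[[\eps]]^\times)^s$, obtaining points over $K$.

\begin{prop}\label{schottky}
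Let $\alpha$ be a root such that $\sum\alpha_i$ is even and some $\alpha_i$ is non-zero in $k$. Suppose that $\pm\alpha$ are exactly the roots $\beta$ with $\langle\beta,\nu\rangle=0$. Consider the specializations at which $\rho$ is an $\alpha$-crossing. The ratios of the values taken by $\alpha(\tau)$ at these specializations generate $\mu_m$.
\end{prop}

\begin{proof}
Put $\eta=\prod u_i^{2\alpha_i}$ and $\theta=\eta^m$. As $\sum\alpha_i$ is even, the signs in (\ref{frames}) and (\ref{eigen}) disappear on applying $\alpha$. Thus
$$\alpha(t)\equiv\theta^N,\qquad\alpha(\tau)\equiv\zeta_*\eta^N\pmod\eps$$
for a constant $\zeta_*\in\mu_m$. Let $\eta_0\in\mu_{mN}$ be such that $\theta_0=\eta_0^m$ is good, and fix $i$ with $\alpha_i\ne0$ in $k$. Hensel's lemma in the variable $u_i$ gives a specialization with $\eta\equiv\eta_0$ and $\alpha(t)=1$. There $\alpha(\tau)=\zeta_*\eta_0^N$. By Lemma~\ref{good}, the admissible $\eta_0$ include $1$ and generate $\mu_{mN}$. So it suffices to show that this specialization is an $\alpha$-crossing.

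For $\beta\ne\pm\alpha$, the element $\beta(t)$ has non-zero valuation. On the tangent vector $\partial/\partial u_i$ we have $b=c=0$ and $a\ne0$, since $w$ remains in $T$ and $2mN\alpha_i\ne0$ in $k$. It remains to prove that $b$ and $c$ are non-zero.

Choose $x$ with $\Psi_x(\theta_0)\Psi_x(\theta_0^{-1})\ne0$. Write $t_l$, $\gamma_l$ and $J$ for the images under $\varphi$ of the $s$-tuples formed from $h(\lambda^{(l)})$, $\gamma_l$ and $J$. Perturb the label of the petal $x$ by inserting an infinitesimal element $Z\in\fg$ between its two middle factors. For the opposite orientation this inserts $-\Ad(J)^{-1}Z$. By (\ref{frames}), the resulting variation of $w$ is
$$\sum_{e_l=x}\Ad(t_1\cdots t_{l-1}\gamma_l^{-1})Z-\sum_{e_l=x^{-1}}\Ad(t_1\cdots t_{l-1}\gamma_l^{-1}J^{-1})Z.$$
If $e_l$ is the $j$th petal on the path, then $\alpha(t_1\cdots t_{l-1})\equiv\theta_0^{\,j-1}\pmod\eps$.

Take $Z$ to be the basis vector of $\fg_\alpha$. Then $\Ad(J)^{-1}Z$ has weight $-(\alpha_i)\ne(\alpha_i)$ for the diagonal torus of $\SL_2^s$, so it has no component in $\fg_\alpha$. Since $\gamma_l\equiv1$, the value of $b$ on this perturbation is congruent to $\Psi_x(\theta_0)$. In the same way, taking $Z\in\fg_{-\alpha}$ gives a value of $c$ congruent to $\Psi_x(\theta_0^{-1})$.
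\end{proof}

\section{Proof of Theorem~\ref{main}}

If $w=u^n$ with $n>1$, then $n\le|w|$ is invertible in $k$. The $n$th power map of $G$ is separable of degree greater than $1$, and $u$ is dominant, so $w$ is not irreducible. For the converse we may conjugate $w$, and words of length one are obviously irreducible. We may therefore adopt the hypotheses of \S4, and by Lemma~\ref{reduce} we must prove that $A=B$.

\subsection*{Types $A_r$, $D_{2r+1}$ and $E_6$}
Here $w\notin F'$, and we take $m$ and $C$ as in \S2. First let $G=\SL_4$, and let $\varphi$ be the tensor product of the standard representations of two copies of $\SL_2$. Its weights are $(1,1)$, $(1,-1)$, $(-1,1)$, $(-1,-1)$. Proposition~\ref{schottky} applies with $\alpha=(2,-2)$ and $\nu=(1,1)$. By (\ref{lift}) for the domain $\cR$, there is $\gamma\in T[m]$ with $y(\rho)=y^\flat(\tau\gamma)$ for all $y\in A$. Proposition~\ref{key} gives $\alpha^\vee(\alpha(\tau)\alpha(\gamma))\in C$ at each crossing. Taking ratios, $\alpha^\vee(\mu_m)\subset C$. All roots are conjugate, so $C=T[m]$.

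In general, $G$ contains a subgroup $H\cong\SL_4$ generated by root subgroups, with maximal torus $T_H\subset T$. For $y\in A$, the restriction of $y$ to $H^d$ is integral over the analogue of $B$ for $H$. It becomes separable after raising to a power of $p$, if $p>0$. By the case just treated, $y^\flat|_{T_H}$ is invariant under $T_H[m]$. So for $\gamma\in T_H[m]$, the points $x$ and $x\gamma$ lie in the same orbit of $C\rtimes W$ for every $x\in T_H$. As $T_H$ is irreducible, a single element of $C\rtimes W$ carries $x$ to $x\gamma$ for all such $x$. Taking $x=1$ gives $\gamma\in C$. Again all roots are conjugate, and $C=T[m]$.

\subsection*{The remaining types}
Now $-1\in W$. Let $r$ be the rank of $G$. There are $r$ strongly orthogonal roots $\beta_1,\ldots,\beta_r$, which we choose as follows. In types $D$, $E$ and $F$ they are long. In type $B_r$ they are $e_1\pm e_2,e_3\pm e_4,\ldots$, together with $e_r$ if $r$ is odd. In type $C_r$ they are the $2e_i$. In type $G_2$, $\beta_1$ is long and $\beta_2$ is short. They define $\varphi\colon\SL_2^r\to G$, with $\chi_i=\langle\chi,\beta_i^\vee\rangle$. Call a root \emph{mixed} if it has both positive and negative coordinates.

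\begin{lem}\label{roots}
Every mixed root satisfies the hypotheses of Proposition~\ref{schottky} for some $\nu$. Unless $G$ has type $C_r$, the reflections in mixed roots generate $W$, and every root is conjugate to a mixed root.
\end{lem}

\begin{proof}
For a root $\gamma$ other than the $\pm\beta_i$, use the identity $4|\gamma|^2=\sum\gamma_i^2|\beta_i|^2$. In type $G_2$, the absolute values of the coordinates are $(1,1)$ or $(1,3)$. In the other types, the non-zero absolute values are $(1,1)$ if $\gamma$ is short, and $(1,1,1,1)$ or $(1,1,2)$ if $\gamma$ is long. If $\alpha$ is mixed, its hyperplane meets the open positive orthant, and no root other than $\pm\alpha$ vanishes on the whole hyperplane. This proves the first claim.

In type $G_2$, the mixed roots $(1,-1)$ and $(1,-3)$ make an angle of $\pi/6$, which suffices. In types $B$, $D$, $E$, $F$, let $W'$ be generated by the mixed reflections, and let $\Phi'$ be the union of the $W'$-orbits of the mixed roots. The reflections $s_{\beta_i}$ change the signs of single coordinates. So it is enough to show that all $\beta_i$ lie in $\Phi'$.

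If $\beta_i$ is long, there is a long root $\gamma$ with $\gamma_i=-1$. It has at least two other non-zero coordinates, and we may give these opposite signs. Then $\gamma$ and $\gamma+\beta_i$ are mixed, and $\beta_i=s_\gamma(\gamma+\beta_i)$. Finally, in type $B_r$ with $r$ odd, $e_r$ is the image of the mixed root $e_2$ under reflection in the mixed root $e_2-e_r$.
\end{proof}

We next attach a formal series to each $y\in A$. Let $f=\tr w\in k[\SL_2^d]$, and let $V$ be the integral closure of $k[f]$ in $k[\SL_2^d]$. Any two points of $\SL_2^d$ are joined by a polynomial curve. So the smooth affine curve $\operatorname{Spec}V$ receives a non-constant map from $\mathbb A^1$, and is itself $\mathbb A^1$. Thus $V=k[g]$ and $f=P(g)$, where $P$ is monic of some degree $e$. Comparing leading coefficients in (\ref{eigen}) with $m=1$ shows that $e\mid2N$, so $e$ is invertible in $k$. There is therefore a series
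$$\hat g(z)=z+c_0+c_1z^{-1}+\cdots\qquad\text{with}\qquad P(\hat g(z))=z^e+z^{-e},$$
and the solutions of this equation are the $\hat g(\zeta z)$ with $\zeta\in\mu_e$.

The pullback of $y\in A$ to $(\SL_2^d)^r$ is integral over $k[f]^{\otimes r}$. Integral closure commutes with smooth base change; applying this to each factor shows that the pullback lies in $V^{\otimes r}$. Substituting $\hat g(\beta_i)$ for $g$ in the $i$th factor gives a formal series
$$\hat y=\sum_{\chi\in X}c_\chi\,\chi,$$
on whose support all the coordinates $\chi_i$ are bounded above. The map $y\mapsto\hat y$ is an injective ring homomorphism. Put $m=2e$. In any family (\ref{family}) we have $\beta_i(\tau)^e=\lambda_i$, and we can choose the $m$th roots so that $g(\rho_i)=\hat g(\beta_i(\tau))$. Then
\begin{equation}\label{value}
y(\rho)=\hat y(\tau).
\end{equation}
The image $\widehat B$ of $B$ consists of the $W$-invariant Laurent polynomials supported on $mX$.

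\begin{lem}\label{series}
If $\alpha$ is mixed, then $\hat y$ is invariant under $s_\alpha$, and $m$ divides $\langle\chi,\alpha^\vee\rangle$ whenever $c_\chi\ne0$.
\end{lem}

\begin{proof}
Choose $\nu$ as in Lemma~\ref{roots}. Let $\cS$ be the ring of series which have, for each integer $n$, only finitely many terms with $\langle\chi,\nu\rangle\ge n$. It contains $\hat y$, and the maps $s_{\alpha,\zeta}$ act on it since $\langle\alpha,\nu\rangle=0$. The leading term of $\chi(\tau)$ is a non-zero constant times $\eps^{-2L\langle\chi,\nu\rangle}\prod u_i^{2N\chi_i}$. Hence evaluation at $\tau$ is an injective homomorphism $\cS\to\cR$.

Fix a specialization $u^0$ which is an $\alpha$-crossing, and form $\tO$ and $\tilde\tau$ as in \S2, with $\mathfrak m$ the maximal ideal of $\tO$. Let $\tau^0$ be the specialization of $\tau$. The elements $\chi(\tilde\tau)/\chi(\tau^0)$ are products of integer powers of finitely many elements of $1+\mathfrak m$. They are therefore bounded in each finite-dimensional $K$-space $\tO/\mathfrak m^j$. So evaluation at $\tilde\tau$ converges, and defines $\ev\colon\cS\to\tO$. On $\widehat B$ it agrees with the inclusion $B\subset\cO$.

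The substitution $u_i=u_i^0(1+\delta_i)$ embeds $\cR$ in $K[[\delta_1,\ldots,\delta_r]]$. The family $(\rho,t)$ then defines $\pi\colon\tO\to K[[\delta_1,\ldots,\delta_r]]$, and $\pi\circ\ev$ is evaluation at $\tau$. Thus $\pi\circ\ev$ is injective, and $\pi(y)=\pi(\ev\hat y)$ by (\ref{value}).

The minimal polynomial of $y$ over $B$ is separable, so it factors over $\cS$ as $(Y-\hat y)Q(Y)$ with $Q(\hat y)\ne0$. In $\tO$ we get
$$(y-\ev\hat y)\cdot(\ev Q)(y)=0.$$
The second factor has non-zero image under $\pi$. By Lemma~\ref{domain}, $y=\ev\hat y$. Since $\sigma$ fixes $y$ and $\ev$ is injective, (\ref{reflect}) shows that $\hat y$ is invariant under $s_{\alpha,\alpha(\tau^0)}$.

Now vary the crossing. By Proposition~\ref{schottky}, the group generated by these maps contains all translations by $\alpha^\vee(\mu_m)$. It therefore also contains $s_\alpha$.
\end{proof}

Suppose that $G$ is not of type $C_r$. By Lemmas~\ref{roots} and~\ref{series}, $\hat y$ is $W$-invariant and supported on $mX$. Its support is bounded above in each coordinate and is stable under $-1$, so it is finite. Hence $\hat y\in\widehat B$ and $y\in B$.

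\subsection*{Type $C_r$}
Let $G=\Sp_{2r}$, with $r\ge3$. The mixed roots are the $e_i-e_j$. Lemma~\ref{series} says that $\hat y$ is symmetric, and that in each monomial $\prod\beta_i^{n_i}$ occurring in it, the $n_i$ are congruent modulo $e$. Write $\hat y=\sum_{j\in\Z/e\Z}y_j$ accordingly.

Let $V_j$ consist of the elements of $V$ whose expansions in $z$ involve only exponents congruent to $j$. Subtracting leading terms shows that $V_0=k[f]$, and $\widehat B$ is the ring of symmetric elements of $V_0^{\otimes r}$. We can obtain $y_j$ from $\hat y$ by a projection acting on the first variable alone, or on the second alone. Hence $y_j$ lies in $V^{\otimes r}$, and so in $V_j^{\otimes r}$. It is symmetric, and $y_j^e\in\widehat B$. The $y_j$ thus generate an abelian extension of $\Frac\widehat B$. The subfield generated by $\hat y$ is stable under the substitutions $\beta_1\mapsto\zeta\beta_1$ for $\zeta\in\mu_e$, so it contains each $y_j$.

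Suppose that $y\notin B$. Then $y_j\ne0$ for some $j\ne0$. A suitable power of $y_j$ is a non-zero symmetric element of $V_{j'}^{\otimes r}$, where $j'$ has prime order $\ell$. The $k[f]$-module $V_{j'}$ is finitely generated and torsion-free of rank one, so it has a generator $g_*$. We have $g_*^\ell=q(f)$, where the polynomial $q$ is not an $\ell$th power. Our symmetric element is $g_*^{\otimes r}$ times an element of $\widehat B$. It follows that the element $\Theta\in B$ defined by the class function
$$t\mapsto\prod_{i=1}^rq\bigl(e_i(t)+e_i(t)^{-1}\bigr)$$
is an $\ell$th power in $\Frac A$, and hence in $k[G^d]$. Choose a root $\xi+\xi^{-1}$ of $q$ whose multiplicity $n$ is prime to $\ell$.

We now use a different homomorphism $\varphi\colon\SL_2^{r-1}\to\Sp_{2r}$, given by
$$(U_1\otimes\operatorname{Sym}^2U_2)\oplus U_3\oplus\cdots\oplus U_{r-1},$$
where $U_i$ is the standard representation of the $i$th factor. We arrange that $e_1,e_2,e_3$ pull back to $(1,2)$, $(1,0)$, $(1,-2)$ on the first two factors. Take $m=2$, $\alpha=2e_3$ and $\nu=(2,1,5,6,\ldots)$. The numbers $\langle e_i,\nu\rangle$ are $4,2,0,5,6,\ldots$, so Proposition~\ref{schottky} applies.

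By (\ref{eigen}) and Hensel's lemma, there is a specialization with $e_3(t)=\xi$, and the derivative of $e_3(t)$ in $u_1$ is non-zero there. The other $e_i(t)$ have non-zero valuation. So as $u_1$ varies, $\Theta$ vanishes to order $n$ if $\xi\ne\pm1$, and to order $2n$ if $\xi=\pm1$. Therefore $\xi=\pm1$, $\ell=2$, and $n$ is odd.

We have $\alpha(\tau)=e_3(t)$, so Proposition~\ref{schottky} provides an $\alpha$-crossing with $e_3(t)=\xi$. Form $\cO$ and $\tO$ at this crossing, over $\overline K$. In $\cO$, the element $\Theta$ is a unit times $\Delta^n$, where
$$\Delta=\bigl(e_3(\tilde t)-e_3(\tilde t)^{-1}\bigr)^2.$$
All units of $\cO$ are squares, so $\Delta$ is a square in $\cO$. But $\Delta$ is the discriminant of $\tO$ over $\cO$, by Lemma~\ref{domain} with $\varpi=e_3$, and $\tO$ is a domain. This contradiction shows that $A=B$ and completes the proof of Theorem~\ref{main}.\qed

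\section{Questions}\label{questions}

Three cases separate Theorem~\ref{main} from the full statement. The first is small rank, where $G$ has too little room for the collisions used in \S5.

\begin{question}
In characteristic zero, is every non-power irreducible for $\SL_2$, $\SL_3$ and $\Sp_4$?
\end{question}

By Theorem~\ref{metab}, a counterexample must lie in $F'$ or be a proper power modulo $F''$.

When $-1\notin W$ and $w\in F'$, neither tori nor products of copies of $\SL_2$ produce a dense set of conjugacy classes.

\begin{question}
In characteristic zero, is every non-power in $F'$ irreducible in types $A_r$, $D_{2r+1}$ and $E_6$?
\end{question}

Finally, Lemma~\ref{good} relies on a sum of squares not vanishing in $k$. In small characteristic it can fail, since the positions of a letter can form a difference set.

\begin{question}
Does Theorem~\ref{main} hold for all $p$, if ``proper power'' is replaced by ``$n$th power for some $n>1$ prime to $p$''?
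\end{question}

\end{document}
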